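\documentclass{amsart}
\usepackage{amssymb,amsmath,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cat}{\mathbf}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Axioms for categories of unitary representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

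\begin{abstract}
We extend the Doplicher--Roberts theorem to categories without dual objects, giving necessary and sufficient conditions for a symmetric monoidal C*-category to be a full category of unitary representations of a group that need not be compact, or even locally compact. For positive-energy representations, a real-valued dimension function and two algebraic conditions yield the Hilbert spaces, the Hamiltonian, the group and the supercharges.
\end{abstract}

\maketitle

\section{Introduction}

A quantum system with symmetry is a unitary representation of a group. Often the group is not known in advance. One has a supply of systems, a way to combine them, and the processes that respect the symmetry. These form a symmetric monoidal dagger category, from which both the Hilbert spaces and the group have to be found.

The case without symmetry is well understood. Heunen and Kornell gave axioms for Hilbert spaces with bounded maps~\cite{HK}, and Heunen, Kornell and van der Schaaf for Hilbert spaces with contractions~\cite{HKS}. Finite-dimensional and tensor-free versions followed~\cite{DMH1,LT}. All of these assume that the morphisms out of a single simple object see every vector, which is exactly what a superselection rule forbids. The introduction of~\cite{HKS} points to unitary representations as a further goal. The Hilbert $*$-categories of~\cite{DMH2} include categories of unitary representations, but do not single them out.

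The case of compact symmetry is the theorem of Doplicher and Roberts~\cite{DR}, whose algebraic counterpart is due to Deligne~\cite{Deligne}. It needs every object to have a dual, and hence to be finite-dimensional. Its recent use in field theory by McNamara and Wang~\cite{MW} likewise concerns categories generated by dualisable objects. This leaves out the Poincar\'e group, loop groups and the Virasoro algebra. There are dualities for noncompact groups~\cite{Tatsuuma,Barritault}, but they start from given Hilbert spaces. Without duals, those spaces need not exist at all (Example~\ref{ex:none}).

This article removes the duals. Theorem~\ref{thm:groups} says that a symmetric monoidal C*-category embeds into super Hilbert spaces precisely when it carries a suitable family of states, which we call a frame. It is a full category of unitary representations of a group precisely when some such frame also satisfies a principle of relativity. Theorem~\ref{thm:energy} treats semisimple categories, where the frame can be replaced by one positive number $d(X)$ for each object. If $d$ is additive and multiplicative, then the single condition
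\[
  d(S^3X)+d(\textstyle\bigwedge^3X)\neq \tfrac13 d(X)^3 \qquad (X \text{ simple})
\]
produces Hilbert spaces and a Hamiltonian. Two further algebraic conditions then characterise the categories of positive-energy representations. Supersymmetry, which is invisible in the presence of duals, is part of the answer.

The proof breaks the symmetry on purpose. We adjoin infinitely many independent copies of each system, prepared in the states of the frame, and keep the processes that do not depend on which copies are used. In this completion, exchanging a system with an average copy defines an operator whose nonzero eigenspaces are finite-dimensional. The theorem of Doplicher and Roberts applies to these eigenspaces. We then recover the noncompact part of the symmetry by comparing two copies of the frame or, when there is a Hamiltonian, by a triangular factorisation.

Several ingredients are borrowed. Averaged transpositions come from proofs of Thoma's theorem~\cite{Okounkov,GK}. The closest precedent for our construction is the work of Dudko and Nessonov~\cite{DN}, who use them to describe states on wreath products by trace-class operators. Left inverses and the integrality of statistics go back to~\cite{DHR}. That a reference frame lifts a superselection rule is a familiar idea~\cite{BRS}, as is finding a group among self-joinings~\cite{Veech}. Unlike the axioms of~\cite{HKS}, ours take the C*-structure as given and mention numbers.

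Section~\ref{sec:axioms} lists the axioms, and Section~\ref{sec:categories} verifies them for representations. The completion is built in Section~\ref{sec:completion}, and the Hilbert spaces in Section~\ref{sec:spaces}. Section~\ref{sec:symmetries} finds the symmetries in the case of positive energy. The two theorems are assembled in Section~\ref{sec:theorems}.

\section{The axioms}\label{sec:axioms}

Throughout, $\cat C$ is a small complex C*-category~\cite{GLR} with a symmetric monoidal structure. The tensor product is bilinear and preserves the dagger, the coherence maps are unitary, and $\cat C(I,I)=\CC$. We take $\cat C$ to be strict and write $\sigma$ for the symmetry. The cyclic permutation $(1\,2)(1\,3)\cdots(1\,n)$ of $X^{\otimes n}$ is denoted $c_n$. As in~\cite[Section~5]{HKS}, one recovers $\cat C$ from its contractions by inverting scalars, so all results can also be read as statements about contractions.

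Let $\cat{sHilb}$ consist of the separable $\mathbb Z/2$-graded Hilbert spaces and even bounded operators, with the Koszul symmetry. A \emph{fibre functor} is a linear, dagger-preserving, strong symmetric monoidal functor into $\cat{sHilb}$ with unitary coherence maps. Equivalences preserve the same structure, and isomorphisms between fibre functors are unitary and monoidal.

Choose a set $\Lambda$ of \emph{labels}, each naming a nonzero object, such that every nonzero object has a label. A \emph{word} in $\Lambda$ names the tensor product of its letters. A \emph{frame} assigns a state $\varphi_X$ on $\cat C(X,X)$ to each word $X$, subject to axioms \eqref{ax:ind}--\eqref{ax:qi} below. Write $\|f\|_\varphi=\varphi_X(f^\dag f)^{1/2}$ for $f\colon X\to Y$. A \emph{coupling} of $\varphi$ is a frame $\psi$ with two labels $\lambda',\lambda''$ for each $\lambda\in\Lambda$, such that $\psi_{X'}=\varphi_X=\psi_{X''}$ for all words $X$.

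\begin{enumerate}[label=(\arabic*),ref=\arabic*]
\item\label{ax:ind} Systems are \emph{independent}: $\varphi_{XY}(f\otimes g)=\varphi_X(f)\varphi_Y(g)$.

\item\label{ax:exch} Systems are \emph{exchangeable}: the unitary that permutes the letters of a word carries its state to the state of the permuted word.

\item\label{ax:qi} The states are \emph{quasi-invariant}: for each $f\colon X\to Y$ and $\varepsilon>0$ there is $\delta>0$ such that, for all words $U$ and all $0\le b\le\id_{YU}$,
\[
 \varphi_{YU}(b)<\delta\implies\varphi_{XU}\big((f\otimes\id)^\dag\, b\,(f\otimes\id)\big)<\varepsilon .
\]

\item\label{ax:stat} Identical systems \emph{interfere}: $\varphi_{XXX}\big((f^\dag f\otimes\id\otimes\id)c_3\big)\ne0$ for each nonzero $f\colon X\to Y$.

\item\label{ax:rel} \emph{Relativity} holds. Let $a_n\colon XU_n\to YU_n$ be a bounded sequence of morphisms. Let $a_{n,m}\colon X'U_n'U_m''\to Y'U_n'U_m''$ be $a_n$ acting on the first and second factors, minus $a_m$ acting on the first and third. If $\|a_{n,m}\|_\psi\to0$ as $n,m\to\infty$ for every coupling $\psi$, then $\|a_n-a\otimes\id\|_\varphi\to0$ for some $a\colon X\to Y$.
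\end{enumerate}

Axiom~\eqref{ax:stat} says that no part of a system obeys Boltzmann statistics. Axiom~\eqref{ax:rel} says that a process whose effect does not depend on the copy of the frame consulted needs no frame.

For the second list, call $\cat C$ \emph{semisimple} if it is a W*-category with finite direct sums and splitting of projections, every object is an orthogonal sum of simple ones, and there are countably many simple objects up to isomorphism. A \emph{dimension function} assigns a number $0<d(X)<\infty$ to each nonzero object. It must be invariant under isomorphism, multiplicative for $\otimes$, and additive for orthogonal sums, including infinite ones. Multiplicities are then finite, and there is a unique normal trace $\tau_X$ on $\cat C(X,X)$ sending each projection to the dimension of its range. It satisfies $\tau(fg)=\tau(gf)$ and $\tau(f\otimes g)=\tau(f)\tau(g)$, the latter because projections span a dense subspace. Put
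\[
 r(X)=\limsup_{n\text{ odd}}|\tau_{X^{\otimes n}}(c_n)|^{1/n},
\]
and let $\pi_X$ be the projection onto the join of the simple subobjects $V$ of $X$ with $r(V)=r(X)$. For irreducible highest weight representations, $\pi_{V\otimes W}$ picks out the Cartan product.

\begin{enumerate}[label=(\arabic*),ref=\arabic*,resume]
\item\label{ax:cube} Each simple $X$ satisfies $d(S^3X)+d(\bigwedge^3X)\ne\frac13d(X)^3$. Equivalently, $\tau(c_3)\ne0$, as the two sides differ by $\frac23\tau(c_3)$.

\item\label{ax:supp} Subobjects have \emph{supports}: if projections $p$ on $Y\otimes X$ and $q$ on $X\otimes Z$ satisfy $(p\otimes\id_Z)(\id_Y\otimes q)=0$, then there is a projection $s$ on $X$ with $p\le\id_Y\otimes s$ and $q\le(\id_X-s)\otimes\id_Z$.

\item\label{ax:cartan} The Cartan product has \emph{no zero divisors}: if $V,Y,W$ are simple and $f\colon V\to X\otimes Y$ is nonzero, then $(\id_X\otimes\pi_{Y\otimes W})(f\otimes\id_W)\pi_{V\otimes W}\ne0$.
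\end{enumerate}
\setcounter{equation}{8}

Besides standard facts about operator algebras, we will use the following results.

\begin{enumerate}[label=(\Alph*),ref=\Alph*]
\item\label{ext:DR} A dagger compact C*-category with finite direct sums, splitting of projections and simple unit is equivalent to the category of finite-dimensional unitary representations of a compact group~\cite{DR}. Any two of its fibre functors with values in even finite-dimensional spaces are isomorphic~\cite{Mueger}.

\item\label{ext:Int} A traced symmetric monoidal category $\cat B$ embeds fully into a compact category $\mathrm{Int}(\cat B)$. Its morphisms $(U,V)\to(U',V')$ are the morphisms $U\otimes V'\to U'\otimes V$ of $\cat B$. Trace-preserving symmetric monoidal functors from $\cat B$ to compact categories extend to $\mathrm{Int}(\cat B)$~\cite{JSV}.

\item\label{ext:Schur} Let $Q$ be a super vector space of dimension $(p|q)$ in characteristic zero, and $\nu$ a partition. The Schur functor $S_\nu(Q)$ is nonzero exactly when $\nu_{p+1}\le q$, and it is then an irreducible $\mathfrak{gl}(Q)$-module~\cite{BR}.

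\item\label{ext:Hopf} Let $\mathcal B$ be a supercommutative Hopf algebra over $\CC$, and $\mathfrak a$ the ideal generated by its odd part. As a superalgebra, $\mathcal B$ is the tensor product of $\mathcal B/\mathfrak a$ and an exterior algebra~\cite[Theorem~4.5]{Masuoka}. The algebra $\mathcal B/\mathfrak a$ is reduced, by Cartier's theorem~\cite[11.4]{Waterhouse}.
\end{enumerate}

\section{The categories}\label{sec:categories}

\begin{definition}
Let $G$ be a topological group with a central element $z$ such that $z^2=1$. The category $\cat{Rep}(G,z)$ consists of the strongly continuous unitary representations of $G$ on separable Hilbert spaces, graded by $z$, and the bounded intertwiners. It inherits its tensor product and symmetry from $\cat{sHilb}$.
\end{definition}

\begin{lemma}\label{lem:necessary}
Let $F$ be a faithful fibre functor on $\cat C$. Choose an even injective density operator $\rho_\lambda$ on $F(\lambda)$ for each label, and let $\rho_X$ be their tensor product along a word $X$. Then $\varphi_X(f)=\Tr(\rho_XF(f))$ satisfies \eqref{ax:ind}--\eqref{ax:stat}. If $F$ is a full embedding into $\cat{Rep}(G,z)$, then $\varphi$ also satisfies \eqref{ax:rel}.
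\end{lemma}
\begin{proof}
We suppress $F$. Axioms \eqref{ax:ind} and \eqref{ax:exch} are clear. For \eqref{ax:qi}, compress $f\rho_Xf^\dag$ to the span of finitely many eigenvectors of $\rho_Y$, making an error below $\varepsilon/2$ in trace norm. The compression is at most $N\rho_Y$ for some $N>0$, so $\delta=\varepsilon/2N$ works. The partial trace of $(\id\otimes\rho_X)\sigma$ over the second factor is $z\rho_X$, where $z$ is the grading operator. Hence the number in \eqref{ax:stat} is $\Tr(f^\dag f\rho_X^3)>0$.

Let $a_n$ be as in \eqref{ax:rel}, and let $t_n$ be the partial trace of $(\id\otimes\rho_{U_n})a_n$ over $U_n$. For $g\in G$, assigning $\rho_\lambda$ to $\lambda'$ and $g\rho_\lambda g^\dag$ to $\lambda''$ defines a coupling $\psi$. Taking the expectation over one tensor factor does not increase $\|\cdot\|_\psi$. Doing so over $U_m''$, and then over $U_n'$, gives
\[
 \|t_n-gt_mg^\dag\|_\varphi\le\|a_n-gt_mg^\dag\otimes\id\|_\varphi\le\|a_{n,m}\|_\psi\to0 .
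\]
Take $g=1$ first. As $\rho_X$ is injective, the bounded sequence $t_n$ converges strongly to an even operator $t$, and $\|a_n-t\otimes\id\|_\varphi\to0$. General $g$ now gives $t=gtg^\dag$, so $t$ is a morphism of $\cat C$.
\end{proof}

\begin{definition}
A \emph{symmetry pair} $(\g,K)$ consists of the following.
\begin{itemize}
\item A complex Lie superalgebra $\g=\bigoplus_{\mu\in\RR}\g_\mu$ with an antilinear involution satisfying $[x,y]^\dag=[y^\dag,x^\dag]$, and an even element $H=H^\dag$ with $[H,x]=\mu x$ for $x\in\g_\mu$.
\item A group $K$ acting on $\g$ and preserving this structure.
\end{itemize}
A \emph{positive-energy module} is a super Hilbert space $X$ that is the Hilbert sum of graded subspaces $X_\mu$ with $\sum_\mu e^{-\mu}\dim X_\mu<\infty$. Their algebraic sum $X^\fin$ carries a representation of $\g$, in which $H$ acts on $X_\mu$ by $\mu$ and $x^\dag$ is adjoint to $x$, and a compatible representation of $K$ by even unitaries. These modules and the even bounded intertwiners form the symmetric monoidal category $\cat{Pos}(\g,K)$.
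\end{definition}

Examples are the unitary highest weight modules of the Virasoro, affine and Neveu--Schwarz algebras, with the ordinary tensor product. So are the polynomial representations of $U(\infty)$ and, with $H=0$, the finite-dimensional representations of any compact group.

Write $X_{\min}$ for the eigenspace of lowest energy. A vector of $X^\fin$ is \emph{singular} if $\g_{<0}$ kills it. Because $\g$ is closed under $\dag$ and contains $H$, the projection onto any graded submodule is an intertwiner.

\begin{lemma}\label{lem:singular}
Suppose that the module $Y^\fin$ is generated by $Y_{\min}$. Then every nonzero singular vector $v$ of $X\otimes Y$ has a nonzero component in $X\otimes Y_{\min}$. In particular, the singular vectors of $Y$ lie in $Y_{\min}$.
\end{lemma}
\begin{proof}
Reordering products of generators gives $Y^\fin=Y_{\min}+\g_{>0}Y^\fin$. Let $v_\mu\in X\otimes Y_\mu$ be the nonzero component of $v$ with least $\mu$. For $x\in\g_\nu$ with $\nu<0$, the component of $xv$ in $X\otimes Y_{\mu+\nu}$ is $(\id\otimes x)v_\mu$, up to Koszul signs. This vanishes, so $v_\mu$ is orthogonal to $X\otimes\g_{>0}Y^\fin$. Hence $Y_\mu=Y_{\min}$.
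\end{proof}

\begin{lemma}\label{lem:necessary2}
If $\cat C$ is a semisimple full monoidal subcategory of $\cat{Pos}(\g,K)$, then $d(X)=\Tr(e^{-H_X})$ is a dimension function satisfying \eqref{ax:cube}--\eqref{ax:cartan}.
\end{lemma}
\begin{proof}
Here $\tau(f)=\Tr(e^{-H}f)$, so $\tau(c_n)=\Tr(e^{-nH})$ for odd $n$. This gives \eqref{ax:cube}. It also shows that $-\log r(X)$ is the lowest energy of $X$, so that $\pi_X$ projects onto the submodule generated by $X_{\min}$.

For \eqref{ax:supp}, let $Q$ be the least subspace of $X^\fin$ such that $Y^\fin\otimes Q$ contains all finite-energy vectors in the range of $p$. It is a graded submodule. The hypothesis says that it is orthogonal to the corresponding subspace for $q$. Let $s$ project onto its closure.

For \eqref{ax:cartan}, take nonzero $v\in V_{\min}$ and $w\in W_{\min}$. Then $\pi_{V\otimes W}$ fixes $v\otimes w$. By Lemma~\ref{lem:singular}, $fv\otimes w$ has a nonzero component in $X\otimes Y_{\min}\otimes W_{\min}$, which lies in the range of $\id\otimes\pi_{Y\otimes W}$.
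\end{proof}

Without duals, neither the Hilbert spaces nor the group come for free.

\begin{example}\label{ex:none}
In the C*-ultrapower of the category of finite-dimensional Hilbert spaces, let $X=(\CC^n)_n$. Let $\xi\colon I\to X\otimes X$ be given by the vectors $n^{-1/2}\sum_ie_i\otimes e_i$. Then $\xi^\dag\xi=1$, whereas $(\id\otimes\xi^\dag)(\sigma\otimes\id)(\id\otimes\xi)=(1/n)_n=0$. In $\cat{sHilb}$, the latter composite is the grading operator times the reduced density operator of $\xi$, and cannot vanish. So this category has no fibre functor.
\end{example}

\begin{example}
The $\mathfrak{gl}(1|1)$-module $X=\CC^{1|1}$ generates a semisimple category of positive-energy modules with $H=0$. By \eqref{ext:Schur}, any faithful fibre functor sends $X$ to a space of dimension $(1|1)$. No group acts irreducibly on such a space by even operators, yet $X$ is simple. So axiom \eqref{ax:rel} cannot be dropped from Theorem~\ref{thm:groups}, nor can the odd part of $\g$ be dropped from Theorem~\ref{thm:energy}.
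\end{example}

\section{The completion}\label{sec:completion}

In this section and the next, $\varphi$ is any frame, so only \eqref{ax:ind}--\eqref{ax:qi} are assumed. We use the words as the objects of $\cat C$. Apart from discarding zero objects, this changes $\cat C$ only by an equivalence.

A \emph{site} is an element of $\Lambda\times\NN$, labelled by its first coordinate. A finite set $S$ of sites determines a word up to order, and the order is immaterial by \eqref{ax:exch}. Let $\cat A(X,Y)$ be the colimit, over all finite $S$, of the spaces $\cat C(XS,YS)$ along the maps $a\mapsto a\otimes\id$. We call its elements \emph{local} morphisms. They form a linear dagger category $\cat A$, and $\varphi$ induces a state on each $\cat A(X,X)$.

Let $\mathcal H_Y$ be the Hilbert sum, over all words $X$, of the separated completions of $\cat A(X,Y)$ under the form $\varphi_X(a^\dag b)$. Composing with $a\in\cat C(XS,YS)$ gives an operator $\mathcal H_X\to\mathcal H_Y$ of norm at most $\|a\|$. Let $\cat M(X,Y)$ be the weak closure of the space of these operators. Then $\cat M$ is a W*-category, and $\varphi_X$ extends to the vector state of $[\id_X]$.

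\begin{lemma}\label{lem:extension}
The state $\varphi_X$ is faithful on $\cat M(X,X)$. On bounded subsets of $\cat M(X,Y)$, the norm $\|\cdot\|_\varphi$ induces the strong topology.

Let $\cat M'$ arise in the same way from another frame. A state-preserving linear dagger functor from a full subcategory of $\cat A$ to $\cat M'$ extends uniquely to a faithful state-preserving dagger functor on the corresponding subcategory of $\cat M$ that is strongly continuous on bounded sets.
\end{lemma}
\begin{proof}
By Kaplansky's theorem, any contraction $a\in\cat M(X,Y)$ is the strong$^*$ limit of local morphisms $a_i$ that are contractions in $\cat C$. Suppose $\|a\|_\varphi=0$, so that $\varphi(a_i^\dag a_i)\to0$. For each local $f$ with codomain $X$, axiom \eqref{ax:qi} gives $\varphi(f^\dag a_i^\dag a_if)\to0$. Thus $a[f]=0$ for all such $f$, and $a=0$. The statement on topologies holds for any faithful normal state. It follows that closed balls are complete for $\|\cdot\|_\varphi$, and that the $a_i$ may be taken to form a sequence.

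A functor as in the statement is contractive on each $\cat C(XS,YS)$ and isometric for $\|\cdot\|_\varphi$. So it extends to balls by continuity. The extension preserves composition and daggers because both are strong$^*$ continuous on bounded sets.
\end{proof}

By \eqref{ax:ind} and \eqref{ax:exch}, the lemma applies to the functors $\id_W\otimes-$ and $-\otimes\id_W$. It also applies to the functor induced by any label-preserving injection $\theta$ of the set of sites into itself.

\begin{definition}
The \emph{tail category} $\cat T$ has the words as objects. Its morphisms are the morphisms of $\cat M$ that are fixed by every such $\theta$.
\end{definition}

\begin{proposition}\label{prop:tail}
The category $\cat T$ is a symmetric monoidal W*-category with $\cat T(I,I)=\CC$, and $\cat C\to\cat T$ is a symmetric monoidal functor. The states $\varphi_X$ satisfy \eqref{ax:ind} and \eqref{ax:exch} on $\cat T$.
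\end{proposition}
\begin{proof}
Each $\cat T(X,Y)$ is weakly closed and contains the image of $\cat C(X,Y)$, and $\cat T$ is closed under tensoring with identities. Associativity, naturality of $\sigma$ and \eqref{ax:exch} hold for local morphisms, and hence in $\cat M$.

If local morphisms $a_n$ converge boundedly to $t$ in $\cat T$, then so do the $\theta(a_n)$. Using injections with disjoint ranges, we can therefore approximate any two morphisms $s,t$ of $\cat T$ on disjoint sets of sites. This gives $(s\otimes\id)(\id\otimes t)=(\id\otimes t)(s\otimes\id)$, and also \eqref{ax:ind}. For $t\in\cat T(I,I)$ it gives $\varphi(t^\dag t)=|\varphi(t)|^2$, so $t=\varphi(t)$.
\end{proof}

The advantage of $\cat T$ over $\cat C$ is that systems can be discarded.

\begin{lemma}\label{lem:expectation}
There are linear maps $\EE_U\colon\cat T(XU,YU)\to\cat T(X,Y)$, contractive for $\|\cdot\|_\varphi$, that preserve identities, daggers and $\varphi$, and satisfy
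\[
 \EE_U\big((g\otimes\id)t(f\otimes\id)\big)=g\,\EE_U(t)f,\qquad
 \EE_U(\id_W\otimes t)=\id_W\otimes\EE_U(t),\qquad
 \EE_{UV}=\EE_U\EE_V
\]
for morphisms $f,g,t$ of $\cat T$. Moreover, $\EE_{UV}(t)=\EE_{VU}\big((\id\otimes\sigma)t(\id\otimes\sigma)\big)$.
\end{lemma}
\begin{proof}
A \emph{copy} of $U$ is a tuple $\alpha$ of distinct sites whose labels spell $U$. Identify $U$ with $\alpha$, and move the sites by a label-preserving bijection onto the complement of $\alpha$. By Lemma~\ref{lem:extension}, this turns $t\in\cat T(XU,YU)$ into a morphism $t_\alpha\in\cat M(X,Y)$. As $t$ is in $\cat T$, the result does not depend on the bijection, and $\theta(t_\alpha)=t_{\theta\alpha}$.

It follows that $c=\varphi(t_\alpha^\dag t_\beta)$ is the same for all disjoint copies $\alpha,\beta$. Take $n+m$ pairwise disjoint copies. The average of the $t_\alpha$ over the first $n$, and their average over the last $m$, have squared distance $(\|t\|_\varphi^2-c)(\frac1n+\frac1m)$. Any two families of copies can be compared with a third that is disjoint from both. So averages over more and more pairwise disjoint copies converge to a limit $\EE_U(t)$ that is independent of all choices. In particular the limit lies in $\cat T$.

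The map $t\mapsto t_\alpha$ preserves identities, daggers and $\varphi$, and satisfies the first two equations. Hence so does $\EE_U$. Consequently $\varphi(s^\dag\EE_U(t))=\varphi((s\otimes\id)^\dag t)$ for all $s\in\cat T(X,Y)$. That is, $\EE_U(t)\otimes\id$ is the orthogonal projection of $t$ onto $\cat T(X,Y)\otimes\id$. The remaining claims follow from this and \eqref{ax:exch}.
\end{proof}

Define the self-adjoint morphism $J_X=\EE_X(\sigma_{X,X})$ in $\cat T(X,X)$. In the situation of Lemma~\ref{lem:necessary} it will turn out to be $z\rho_X$. Discarding factors one at a time gives
\begin{equation}\label{eq:J}
 J_{XY}=J_X\otimes J_Y,\qquad
 \varphi\big((f\otimes\id)c_n\big)=\varphi(fJ_X^{n-1}).
\end{equation}
For $t\colon XU\to YU$ and any bounded Borel function $h$ we also have
\begin{equation}\label{eq:central}
 \EE_U\big(t(\id\otimes h(J_U))\big)=\EE_U\big((\id\otimes h(J_U))t\big).
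\end{equation}
Indeed, when $h(J)=J$ the two sides are $\EE_{UU}((t\otimes\id)(\id\otimes\sigma))$ and $\EE_{UU}((\id\otimes\sigma)(t\otimes\id))$, which agree by the last part of Lemma~\ref{lem:expectation}. Polynomials follow by iteration, and Borel functions by bounded strong approximation.

\section{The Hilbert spaces}\label{sec:spaces}

Let $\cat T_0$ be the following symmetric monoidal category. An object is a pair $U=(X,e)$, where $e\in\cat T(X,X)$ is a projection that commutes with $J_X$ and satisfies $J_X^2e\ge\delta e$ for some $\delta>0$. The morphisms $(X,e)\to(Y,e')$ form the space $e'\cat T(X,Y)e$. The endomorphism $J_U=J_Xe$ of $U$ is invertible; write $z_U$ for its sign. For $t\colon V\otimes U\to V'\otimes U$, define
\[
 \str_U(t)=\EE_X\big((\id\otimes J_U^{-1})t\big),\qquad
 \tr_U(t)=\EE_X\big((\id\otimes|J_U|^{-1})t\big).
\]
By \eqref{eq:central}, both preserve daggers. For $t\colon U\to U$ we have $\tr_U(t)=\varphi(|J_U|^{-1/2}t|J_U|^{-1/2})$, so $\tr_U$ is positive and faithful on endomorphisms of $U$.

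\begin{lemma}\label{lem:trace}
The family $z$ is a monoidal natural involution of $\cat T_0$. Thus
\[
 \sigma'=\tfrac12\,\sigma\,(\id\otimes\id+z\otimes\id+\id\otimes z-z\otimes z)
\]
is another symmetry, and $\tr$ makes $(\cat T_0,\sigma')$ a traced category.
\end{lemma}
\begin{proof}
We first show that $\str$ is a trace for $\sigma$. Tightening, superposing and vanishing follow from Lemma~\ref{lem:expectation} and \eqref{eq:J}. So does the fact that two traced factors may be exchanged. Yanking holds because
\[
 \str_U(\sigma_{U,U})=\EE_X\big((e\otimes\id)\sigma(J_U^{-1}\otimes\id)\big)=eJ_XJ_U^{-1}=e .
\]
For sliding, let $t\colon Y\otimes U\to Y'\otimes V$ and $g\colon V\to U$, and put $u=(\id\otimes\sigma_{V,U})(t\otimes g)$. Yanking and tightening give $\str_V(u)=(\id\otimes g)t$. After exchanging the factors $U$ and $V$ in $u$, they give $t(\id\otimes g)$ for the trace over $U$. Hence $\str_U((\id\otimes g)t)=\str_V(t(\id\otimes g))$.

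Each object splits into a part where $z=\id$ and a part where $z=-\id$. If $f$ goes from a part of the first kind to a part of the second, then $0\le\str(f^\dag f)=\str(ff^\dag)\le0$, so $f=0$. Thus $z$ is natural, and it is monoidal by \eqref{eq:J}. Since $\tr_U(t)=\str_U((\id\otimes z)t)$, only yanking remains to be checked for $\tr$ and $\sigma'$. It reads $\frac12(z+\id+\id-z)=\id$.
\end{proof}

Write $\alt_n$ for the antisymmetriser of $\sigma'$. On tensor powers of an object with $z=\id$ it is the antisymmetriser of $\sigma$. On tensor powers of an object with $z=-\id$ it is the symmetriser of $\sigma$.

\begin{lemma}\label{lem:finite}
For each object $U$ of $\cat T_0$, the number $D=\tr(\id_U)$ is an integer, and $\alt_n$ vanishes on $U^{\otimes n}$ exactly when $n>D$. The morphism spaces of $\cat T_0$ are finite-dimensional.
\end{lemma}
\begin{proof}
Let $p$ be a projection on $U$. The trace axioms give $\tr(\alt_n\,p^{\otimes n})=\binom{\tr p}{n}$. This is nonnegative for every $n$, so $\tr p$ is an integer. The claim about $\alt_n$ follows by faithfulness. The von Neumann algebra $\cat T_0(U,U)$ has at most $D$ mutually orthogonal nonzero projections, so it is finite-dimensional. Finally, the space of morphisms between two minimal projections has dimension at most one.
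\end{proof}

\begin{proposition}\label{prop:finitefibre}
The category $\cat T_0$ has a faithful fibre functor $F_0$, unique up to isomorphism. Its values are finite-dimensional and graded by $F_0(z)$, and it carries $\tr$ to the ordinary trace. There is a compact group $L$ acting on $F_0$ by automorphisms, whose intertwiners are exactly the operators $F_0(t)$.
\end{proposition}
\begin{proof}
Apply \eqref{ext:Int} to $(\cat T_0,\sigma',\tr)$. The dagger of $\cat T_0$ makes $\mathrm{Int}(\cat T_0)$ dagger compact. Its morphism spaces are finite-dimensional. For a nonzero morphism $f$, the categorical trace of the composite of $f$ with its dagger is $\tr(f^\dag f)>0$. Hence $\mathrm{Int}(\cat T_0)$ is a C*-category with simple unit. Adjoin direct sums, split projections, and apply \eqref{ext:DR}. This gives $L$ and a functor $F_0$ that is symmetric for $\sigma'$. Grading its values by $F_0(z)$ makes it symmetric for $\sigma$.

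Let $F'$ be any faithful fibre functor on $\cat T_0$, and let $D=\tr(\id_U)>0$. If $z_U=\id$, then Lemma~\ref{lem:finite} forces $F'(U)$ to be even of dimension $D$. If $z_U=-\id$, it forces $F'(U)$ to be odd of dimension $D$. So, for every $U$, the space $F'(U)$ has dimension $D$ and is graded by $F'(z)$. Forgetting the grading makes $F'$ symmetric for $\sigma'$. The identity
\[
 \tr_U(t)\otimes\alt_D=D\,(\id\otimes\alt_D)(t\otimes\id_{U^{\otimes(D-1)}})(\id\otimes\alt_D)
\]
holds when $U$ is a Hilbert space of dimension $D$, and so holds in $\cat T_0$ through $F_0$. Applying $F'$ to it shows that $F'$ preserves partial traces. Hence $F'$ extends to $\mathrm{Int}(\cat T_0)$ by $(U,V)\mapsto F'(U)\otimes\overline{F'(V)}$. This extension is linear and preserves daggers, so \eqref{ext:DR} gives $F'\cong F_0$.
\end{proof}

Let $e_{[n]}$ be the spectral projection of $|J_X|$ for $[1/n,\infty)$. Then $(X,e_{[n]})$ is in $\cat T_0$. By Lemma~\ref{lem:finite}, the nonzero spectrum of $J_X$ therefore consists of eigenvalues $\alpha$ that can accumulate only at $0$. Write $e_\alpha$ for the eigenprojections, and $P_X=\sum_{\alpha\ne0}e_\alpha$ for the support of $J_X$. The next lemma is what makes the construction functorial.

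\begin{lemma}\label{lem:natural}
Each $f\in\cat T(X,Y)$ satisfies $P_Yf=fP_X$.
\end{lemma}
\begin{proof}
Fix a nonzero eigenvalue $\alpha$ of $J_Y$. Put $g=e_\alpha f(\id-P_X)$ and $b=g^\dag g$, so that $bJ_X=0$. By Lemma~\ref{lem:finite}, for large $n$ either the symmetriser or the antisymmetriser of $\sigma$ kills $e_\alpha^{\otimes n}$. By naturality of $\sigma$, it also kills $b^{\otimes n}$.

We claim that $\varphi(\omega b^{\otimes n})=0$ for each permutation $\omega\ne\id$. By \eqref{ax:exch} we may assume that $\omega=\omega'(k\,n)$, where $k<n$ and $\omega'$ fixes $n$. Let subscripts denote tensor factors. Then $\omega b^{\otimes n}=\omega'b_k(k\,n)(b^{\otimes(n-1)}\otimes\id)$. Discarding the last factor leaves $\omega'b_kJ_kb^{\otimes(n-1)}=0$, which proves the claim.

Only the identity permutation contributes, so $0=\varphi(b)^n/n!$. Hence $g=0$, and $P_Yf(\id-P_X)=0$. The same argument for $f^\dag$ gives $(\id-P_Y)fP_X=0$.
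\end{proof}

\begin{proposition}\label{prop:fibre}
There is a fibre functor $F$ on $\cat T$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)},ref=\alph*]
\item\label{fib:a} The operator $\rho_X=F(|J_X|)$ is injective and of trace class, and $\Tr(\rho_XF(t))=\varphi(tP_X)$ for $t\colon X\to X$. For $t\colon X\to Y$, we have $F(t)=0$ exactly when $tP_X=0$.
\item\label{fib:b} The group $L$ acts on $F$ by automorphisms, and each bounded $L$-intertwiner $F(X)\to F(Y)$ is $F(t)$ for some $t$ with $t=tP_X$.
\item\label{fib:c} Let $F'$ be a fibre functor on $\cat T$ that is faithful on $\cat T_0$, and such that $F'(e_{[n]})$ increases to the identity on each object. Then $F'\cong F$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $F(X)$ be the Hilbert sum of the spaces $F_0(X,e_\alpha)$ for $\alpha\ne0$. Let $F(t)$ have matrix entries $F_0(e_\beta te_\alpha)$. Its finite corners $F_0(e_{[n]}te_{[n]})$ have norm at most $\|t\|$, so $F(t)$ is bounded. Lemma~\ref{lem:natural} gives
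\[
 e_\gamma st e_\alpha=\textstyle\sum_{\beta\ne0}(e_\gamma se_\beta)(e_\beta te_\alpha),
\]
and this sum converges in a finite-dimensional space. Thus $F$ is a linear dagger functor. By \eqref{eq:J}, the eigenprojection of $J_{XY}$ for $\gamma\ne0$ is the finite sum $\sum_{\alpha\beta=\gamma}e_\alpha\otimes e_\beta$. So the coherence maps of $F_0$ add up to unitaries $F(X)\otimes F(Y)\to F(XY)$. Their naturality, associativity and symmetry hold entry by entry.

For \eqref{fib:a}, note that $\rho_X$ is $|\alpha|$ on the summand $F_0(X,e_\alpha)$. Hence, by \eqref{eq:central},
\[
 \Tr(\rho_XF(t))=\textstyle\sum_\alpha|\alpha|\tr(e_\alpha te_\alpha)=\sum_\alpha\varphi(te_\alpha)=\varphi(tP_X).
\]
As $F_0$ is faithful, $F(t)=0$ exactly when $P_YtP_X=0$, and $P_YtP_X=tP_X$.

For \eqref{fib:b}, let $L$ act on each summand. The finite corners of an intertwiner $T$ are $F_0(t_n)$ for unique morphisms $t_n=e_{[n]}t_ne_{[n]}$, and $\|t_n\|\le\|T\|$. Let $t$ be a weak cluster point of the $t_n$.

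For \eqref{fib:c}, Proposition~\ref{prop:finitefibre} gives an isomorphism on $\cat T_0$. It adds up to unitaries $F(X)\to F'(X)$, which are natural and monoidal entry by entry.
\end{proof}

\begin{proposition}\label{prop:unique}
If $\varphi$ comes from a fibre functor $F'$ and density operators $\rho'$ as in Lemma~\ref{lem:necessary}, then an isomorphism $F\cong F'$ on $\cat C$ carries $\rho$ to $\rho'$.
\end{proposition}
\begin{proof}
The operators $\rho'$ also define a frame on the full subcategory of $\cat{sHilb}$ on the values of $F'$. Lemma~\ref{lem:extension} extends $F'$ to a faithful functor from $\cat T$ to the tail category of that frame. Approximate a morphism of the latter on two disjoint sets of sites. The case $g=1$ in the proof of Lemma~\ref{lem:necessary} then shows that it is an ordinary even operator. So $F'$ extends to a faithful fibre functor on $\cat T$ that preserves states and the maps $\EE_U$. Hence $F'(J_X)=z\rho'_X$, which is injective. Now apply Proposition~\ref{prop:fibre}\eqref{fib:c}.
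\end{proof}

\section{The symmetries}\label{sec:symmetries}

In this section $\cat C$ is semisimple, and $d$ is a dimension function satisfying \eqref{ax:cube}. A \emph{Hamiltonian} on a fibre functor $F$ is a family of self-adjoint operators $H_X$ on $F(X)$ such that the operators $e^{-H_X}$ are even, of trace class, natural in $X$ and multiplicative for $\otimes$.

\begin{proposition}\label{prop:hamiltonian}
There is a faithful fibre functor $F$ on $\cat C$ that preserves orthogonal sums, with a Hamiltonian such that $\tau(c_n)=\Tr(e^{-nH_X})$ for odd $n\ge3$.
\end{proposition}
\begin{proof}
Label each nonzero object by itself, and put $\varphi_X=\tau_X/d(X)$. Axioms \eqref{ax:ind} and \eqref{ax:exch} are clear. Axiom \eqref{ax:qi} holds because $\tau((f\otimes\id)^\dag b(f\otimes\id))\le\|f\|^2\tau(b)$. Take $F$ and $\rho$ from Proposition~\ref{prop:fibre}.

Let $p_i$ be the projections of an orthogonal decomposition of $X$. Their finite sums converge to $\id$ in $\|\cdot\|_\varphi$, so $\sum F(p_i)=\id$ by Proposition~\ref{prop:fibre}\eqref{fib:a}. For simple $V$, axiom \eqref{ax:cube} and \eqref{eq:J} give $J_V\ne0$, so $F(V)\ne0$. Hence $F$ is faithful.

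The identity $d(X)\varphi_X(ba)=d(Y)\varphi_Y(ab)$ holds for local $a\colon X\to Y$ and $b\colon Y\to X$, and so holds in $\cat M$. Let $f\in\cat C(X,Y)$ and $s\in\cat T(X,Y)$, and put $u=(s^\dag\otimes\id_X)\sigma_{X,Y}$. Then
\[
 d(Y)\varphi_X(s^\dag J_Yf)=d(Y)\varphi_{XY}((\id\otimes f)u)=d(X)\varphi_{XX}(u(\id\otimes f))=d(X)\varphi_X(s^\dag fJ_X).
\]
So $d(X)J_X$ is natural in $X$, and hence so is $e^{-H_X}=d(X)\rho_X$. The remaining claims follow from \eqref{eq:J} and Proposition~\ref{prop:fibre}\eqref{fib:a}.
\end{proof}

From now on we write $X$ for $F(X)$, and $X_\mu$, $X_{\min}$ and $X^\fin$ for the subspaces defined by $H$. Let $G$ be the automorphism group of $F$. It is a closed subgroup of the product of the unitary groups of the simple objects, so it is Polish. Let $K\subseteq G$ be the subgroup that commutes with $H$. It is compact, and contains the grading operator and every $e^{itH}$.

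Let $\g_\mu$ be spanned by the natural families of operators $x$ on the spaces $X^\fin$ that have definite parity, raise energy by $\mu$, and satisfy $x_{X\otimes Y}=x_X\otimes\id+\id\otimes x_Y$ with Koszul signs. Then $(\g,K)$ is a symmetry pair, and $F$ is a faithful functor into $\cat{Pos}(\g,K)$. We aim to show that it is full.

Write $\mathcal N$ for the algebra of operators generated by $\g$ and $K$, and $\mathcal N_0$ for that generated by $\g_0$ and $K$. Write $\gen Q$ for the least subobject of $X$ that contains a subset $Q$. By Proposition~\ref{prop:hamiltonian}, $-\log r(X)$ is the lowest energy of $X$. So the range of $\pi_X$ is $\gen{X_{\min}}$.

\begin{lemma}\label{lem:degreezero}
Let $R$ be a supercommutative algebra, and $k$ a natural, multiplicative family of even energy-preserving $R$-linear automorphisms of the modules $R\otimes X^\fin$. On any finite sum $Q$ of eigenspaces of $X$, the operator $k$ lies in $R\otimes\mathcal N_0|_Q$.
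\end{lemma}
\begin{proof}
Such families are the $R$-points of a closed subgroup $\mathcal G$ of the countable product of the supergroups $GL(V_\mu)$ with $V$ simple. Its Lie superalgebra is $\g_0$, and its Hopf algebra $\mathcal B$ has countable dimension. Polar decomposition writes each $g\in\mathcal G(\CC)$ as $ue^h$ with $u\in K$ and $h\in\g_0$. Hence $g|_Q\in\mathcal N_0|_Q$.

A linear functional on $\End(Q)$ defines an element $f\in\mathcal B$. If it vanishes on $\mathcal N_0|_Q$, then $f$ is killed by every distribution $gx_1\cdots x_n$ with $g\in\mathcal G(\CC)$ and $x_i\in\g_0$. It suffices to show that this forces $f=0$.

Suppose $f\ne0$, and use \eqref{ext:Hopf}. The algebra $\mathcal B/\mathfrak a$ is reduced and of countable dimension over $\CC$, so its complex points separate its elements. Considering the part of $f$ of least exterior degree $n$, we find a complex point, with maximal ideal $\mathfrak m$, such that $f\in\mathfrak a^n\setminus\mathfrak m\mathfrak a^n$. After a translation, that point is the identity. The space $\mathfrak a^n/\mathfrak m\mathfrak a^n$ is spanned by products $a_1\cdots a_n$ of odd elements, and the odd part of $\g_0$ is dual to $\mathfrak a/\mathfrak m\mathfrak a$. For odd $x_i$, the distribution $x_1\cdots x_n$ kills $\mathfrak m^{n+1}$ and takes the value $\pm\det(x_i(a_j))$ on such a product. So one of these distributions does not kill $f$.
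\end{proof}

We need the algebra of matrix coefficients $\mathcal O=\bigoplus_V(V^\fin)^\vee\otimes V^\fin$. Here $V$ ranges over representatives of the simple objects, and $\vee$ is the graded dual. For $x,y\in X^\fin$, put
\[
 m(y,x)=\textstyle\sum_V\sum_f\langle f^\dag y\mid-\rangle\otimes f^\dag x\in\mathcal O,
\]
where $f$ runs through an orthonormal basis of $\cat C(V,X)$. The sum is finite. It vanishes exactly when $\gen x\perp\gen y$, since both conditions say that $x$ and $y$ have orthogonal supports in each multiplicity space.

As usual in Tannaka duality, $\mathcal O$ is a supercommutative algebra, with $m(y,x)m(y',x')=\pm m(y\otimes y',x\otimes x')$ for vectors of definite parity. The coefficients form even matrices $m_X$ over $\mathcal O$ that are natural in $X$ and satisfy $m_{X\otimes Y}=m_X\otimes m_Y$. Let $\mathfrak i_W$ be the ideal generated by the coefficients $m(w',w)$ with $w,w'\in W_{\min}$. It is finitely generated, and $\mathfrak i_{W\otimes W'}=\mathfrak i_W\mathfrak i_{W'}$.

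\begin{lemma}\label{lem:gauss}
Let $Q,Q'\subseteq X^\fin$ be finite-dimensional, with $Q'\perp\mathcal NQ$. Then there is a simple object $W$ with $m(y,x)\mathfrak i_W=0$ for all $x\in Q$ and $y\in Q'$. Consequently $\gen{Q\otimes W_{\min}}\perp\gen{Q'\otimes W_{\min}}$.
\end{lemma}
\begin{proof}
We may assume that $Q$ and $Q'$ are graded by parity. For each object $Y$ and each energy $\mu$, compress $m_Y$ to $Y_{\le\mu}$. Let $\delta_{Y,\mu}$ be the product of the determinants of the even-even and odd-odd blocks of this finite matrix. Let $R$ be obtained from $\mathcal O$ by inverting all $\delta_{Y,\mu}$.

Over $R$ all these compressions are invertible. Gaussian elimination therefore gives a unique factorisation $m_Y=a_Yk_Yb_Y$, where $k_Y$ is invertible and preserves energy, $a_Y-\id$ strictly raises energy, and $b_Y-\id$ strictly lowers it. Each entry of the product is a finite sum. By uniqueness, the three factors respect orthogonal sums, so they are natural, and they are multiplicative for $\otimes$.

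The entries of $\log a$ and $\log b$ are finite sums as well, and $\log a_{Y\otimes Z}=\log a_Y\otimes\id+\id\otimes\log a_Z$, and likewise for $b$. Take a component of $\log a$ or $\log b$ of fixed degree, and apply to its entries a linear functional $R\to\CC$ of definite parity. The result is an element of $\g$.

Let $e$ project onto a space $X_{\le\mu}$ that contains $Q$ and $Q'$. Exponentiating, we see that $eae$ and $ebe$ lie in $R\otimes e\mathcal U_+e$ and $R\otimes e\mathcal U_-e$, where $\mathcal U_+$ and $\mathcal U_-$ are the unital algebras generated by $\g_{>0}$ and $\g_{<0}$. With Lemma~\ref{lem:degreezero}, this gives
\[
 eme=(eae)(eke)(ebe)\in R\otimes e\mathcal Ne .
\]
So the coefficients $m(y,x)$ in the statement vanish in $R$. They are therefore all killed in $\mathcal O$ by one finite product of elements $\delta_{Y,\mu}$.

It now suffices to find, for each $\delta=\delta_{Y,\mu}$, a nonzero object $W$ with $\mathfrak i_W\subseteq(\delta)$. Indeed, we can then tensor these objects together and pass to a simple subobject with the same lowest energy.

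Let $Z=Y_{\le\mu}$ have dimension $(p|q)\ne(0|0)$. Let $\nu$ consist of $p$ rows of length $q+1$ followed by one row of length $q$. By \eqref{ext:Schur}, $S_\nu(Z)\ne0$, while $S_\nu$ kills every proper graded subspace of $Z$. Put $W=S_\nu(Y)$, a subobject of a tensor power of $Y$.

We claim that $W_{\min}\subseteq S_\nu(Z)$. Certainly $W_{\min}\subseteq S_\nu(Z\oplus Z')$ for a finite sum $Z'$ of higher eigenspaces. The elements of $\Hom(Z',Z)\subseteq\mathfrak{gl}(Z\oplus Z')$ strictly lower energy, so they kill $W_{\min}$. Grade $S_\nu(Z\oplus Z')$ by the number of factors from $Z'$. A nonzero vector of positive degree killed by $\Hom(Z',Z)$ would generate a submodule that misses $S_\nu(Z)$, contradicting \eqref{ext:Schur}. This proves the claim.

Thus $\mathfrak i_W$ is generated by matrix coefficients of $S_\nu$ applied to the compression of $m_Y$ to $Z$. Under any homomorphism from $\mathcal O$ to a field that kills $\delta$, this compression becomes a singular even matrix, which $S_\nu$ sends to zero. Hence the finitely many generators of $\mathfrak i_W$ are nilpotent modulo $\delta$. So $\mathfrak i_{W^{\otimes N}}=\mathfrak i_W^N\subseteq(\delta)$ for large $N$.
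\end{proof}

\begin{lemma}\label{lem:generated}
If \eqref{ax:cartan} holds, then $Y^\fin=\mathcal NY_{\min}$ for each simple $Y$.
\end{lemma}
\begin{proof}
Decompose $Y^\fin=Y^0\oplus Y^1$ orthogonally, with $Y^0=\mathcal NY_{\min}$. Suppose that $Y^1\ne0$. Choose a nonzero $y\in Y^1$ of definite parity and of least energy $\mu$. Then $Y_{<\mu}$ contains $Y_{\min}$ and is orthogonal to $\mathcal Ny$. Lemma~\ref{lem:gauss} gives $W$ with $m(y',y)\mathfrak i_W=0$ for all $y'\in Y_{<\mu}$.

Take a nonzero $w\in W_{\min}$ of definite parity. Put $X=W^{\otimes N}$ and $v=w^{\otimes N}\otimes y$, and let $\kappa$ be the energy of $v$. Consider a product $w_1\otimes\cdots\otimes w_N\otimes y'$ of eigenvectors of definite parity, with total energy at most $\kappa$ and with $y'\in Y_{<\mu}$. The spectrum of $H_W$ is discrete, so for large $N$ every such product has some $w_j$ in $W_{\min}$. Its coefficient with $v$ is then $\pm m(y',y)\prod_jm(w_j,w)=0$, so it is orthogonal to $\gen v$. Two things follow: $\gen v$ has no vectors of energy below $\kappa$, and its vectors of energy $\kappa$ are orthogonal to $X\otimes Y_{\min}$.

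Let $f\colon V\to X\otimes Y$ be a simple subobject of $\gen v$. The component of $v$ in it is nonzero, so $V_{\min}$ has energy $\kappa$. Thus $f(V_{\min})$ consists of singular vectors orthogonal to $X\otimes Y_{\min}$. Their components in $X\otimes Y^0$ are again singular, and vanish by Lemma~\ref{lem:singular}. So $f(V_{\min})\subseteq X\otimes Q$ for a finite-dimensional subspace $Q\subseteq Y^1$.

Lemma~\ref{lem:gauss} now gives a simple $W'$ such that $\pi_{Y\otimes W'}$ kills $Q\otimes W'_{\min}$. The morphism $(\id\otimes\pi_{Y\otimes W'})(f\otimes\id)$ then kills $V_{\min}\otimes W'_{\min}$. It therefore kills the subobject that this space generates, which is the range of $\pi_{V\otimes W'}$. This contradicts \eqref{ax:cartan}.
\end{proof}

\begin{proposition}\label{prop:full}
If \eqref{ax:supp} and \eqref{ax:cartan} hold, then $F\colon\cat C\to\cat{Pos}(\g,K)$ is full.
\end{proposition}
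\begin{proof}
First let $T\colon V\to V'$ be a nonzero intertwiner, with $V$ and $V'$ simple in $\cat C$. By Lemmas~\ref{lem:generated} and~\ref{lem:singular}, $T$ is nonzero on $V_{\min}$ and maps it into $V'_{\min}$. So $V$ and $V'$ have the same lowest energy. Put $X=V\oplus V'$, and let $\Gamma\subseteq X$ be the graph of $T$. Then $X_{\min}=Q\oplus Q'$ with $Q\subseteq\Gamma$ and $Q'\subseteq\Gamma^\perp$. As $X^\fin=\mathcal NX_{\min}$, the spaces $Q$ and $Q'$ generate the modules $\Gamma$ and $\Gamma^\perp$.

Lemma~\ref{lem:gauss} gives $W$ such that $A=\gen{Q\otimes W_{\min}}$ and $A'=\gen{Q'\otimes W_{\min}}$ are orthogonal. It follows that $A_{\min}=Q\otimes W_{\min}$. The object $A$ is a finite sum of simple objects, each of which has the same lowest energy as $X\otimes W$. Lemma~\ref{lem:generated} therefore gives $A^\fin=\mathcal N(Q\otimes W_{\min})$, so $A\subseteq\Gamma\otimes W$. In the same way, $A'\subseteq\Gamma^\perp\otimes W$.

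Let $p$ project onto $\sigma(A)\subseteq W\otimes X$, and $q$ onto $A'\subseteq X\otimes W$. Then $(p\otimes\id)(\id\otimes q)=0$. Axiom \eqref{ax:supp} gives a projection $s\in\cat C(X,X)$ that fixes $Q$ and kills $Q'$. Since $s$ commutes with $\mathcal N$, it is the projection onto $\Gamma$. Its first column consists of $(\id+T^\dag T)^{-1}$ and $T(\id+T^\dag T)^{-1}$. So $T$ is a morphism of $\cat C$.

For a general intertwiner $T$, decompose its domain and codomain into simple objects. Each finite corner of $T$ is a morphism of $\cat C$ of norm at most $\|T\|$. A weak cluster point of these morphisms has the same matrix entries as $T$.
\end{proof}

It remains to integrate the even part of $\g$. No energy bounds have to be assumed.

\begin{lemma}\label{lem:integrate}
A bounded operator $X\to Y$ that commutes with $G$ also commutes with the even part of $\g$.
\end{lemma}
\begin{proof}
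Such an operator commutes with $e^{itH}$, so it preserves energy. An even self-adjoint element of $\g_0$ exponentiates into $K$, which settles degree zero. Let $x\in\g_\nu$ be even, with $\nu<0$. Choose a maximal connected abelian subgroup $B\subseteq K$ that contains all $e^{itH}$. It is compact. The Fourier components of $x$ under $B$ lie in $\g_\nu$, and on each eigenspace $x$ is a finite sum of them. So we may assume that $B$ acts on $x$ by a character.

Then $h=[x,x^\dag]$ commutes with $B$, and maximality gives $e^{ith}\in B$. Hence $[h,x]=cx$ for a real number $c$. Let $v\in X^\fin$ be a joint eigenvector of $(H,h)$ with eigenvalues $(\mu,\eta)$. Let $X^{(n)}$ be the joint eigenspace for $(\mu-n\nu,\eta-nc)$. It is zero for $n\ll0$. The operator $x^\dag$ maps $X^{(n)}$ to $X^{(n+1)}$, with squared norm $\beta_n$, say. From $xx^\dag=x^\dag x+h$ we get $\beta_n\le\beta_{n-1}+|\eta-nc|$, so $\beta_n=O(n^2)$. Thus $\|(x+x^\dag)^kv\|\le C^kk!\,\|v\|$ for some constant $C$.

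By Nelson's theorem~\cite{Nelson}, $x+x^\dag$ is essentially self-adjoint on every $X^\fin$. The unitary groups that it generates are natural and multiplicative, so they lie in $G$. The same holds with $ix$ in place of $x$. Differentiating shows that the given operator commutes with $x$ and $x^\dag$.
\end{proof}

\section{The theorems}\label{sec:theorems}

We can now prove the two characterisations.

\begin{theorem}\label{thm:groups}
Let $\cat C$ be a small symmetric monoidal C*-category with simple unit.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The category $\cat C$ has a faithful fibre functor if and only if it has a frame satisfying \eqref{ax:ind}--\eqref{ax:stat}.
\item The category $\cat C$ is equivalent to a full monoidal subcategory of some $\cat{Rep}(G,z)$ if and only if it has a frame satisfying \eqref{ax:ind}--\eqref{ax:rel}. If $\cat C$ has countably many objects, then $G$ can be taken to be Polish.
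\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:necessary} shows that the axioms are necessary. Conversely, given a frame, take $F$ from Proposition~\ref{prop:fibre}. By \eqref{eq:J} and \eqref{eq:central}, the number in \eqref{ax:stat} is $\|fJ_X\|_\varphi^2$. So \eqref{ax:stat} gives $fP_X\ne0$ for each nonzero $f$ in $\cat C$, and $F$ is faithful on $\cat C$. This proves (a).

For (b), let $G$ be the automorphism group of $F|_{\cat C}$, with the topology of pointwise strong convergence, and let $z$ be the grading. It is a closed subgroup of the product of the unitary groups of the objects, which gives the last claim. We must show that each bounded $G$-intertwiner $T\colon F(X)\to F(Y)$ comes from $\cat C$. As $L$ acts through $G$, Proposition~\ref{prop:fibre}\eqref{fib:b} gives $t\in\cat T(X,Y)$ with $F(t)=T$ and $t=tP_X$. Choose a bounded sequence of local morphisms $a_n\colon XU_n\to YU_n$ that converges to $t$.

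Let $\psi$ be any coupling, with tail category $\cat T^\psi$ and fibre functor $F^\psi$. Priming or doubly priming all labels and sites gives, by Lemma~\ref{lem:extension}, two faithful symmetric monoidal functors $j',j''\colon\cat T\to\cat T^\psi$. Both preserve $J$ and its spectral projections. Proposition~\ref{prop:fibre}\eqref{fib:c} therefore provides isomorphisms $u'\colon F\to F^\psi j'$ and $u''\colon F\to F^\psi j''$ of fibre functors on $\cat T$.

The words $X'$ and $X''$ name the same object. The identity of that object is a unitary $i_X\colon X'\to X''$, which is monoidal and is natural for morphisms of $\cat C$. Hence $g=(u'')^{-1}F^\psi(i)u'$ lies in $G$. The equation $gT=Tg$ says that $F^\psi$ kills $i_Yj'(t)-j''(t)i_X$. By Lemma~\ref{lem:natural} and $t=tP_X$, this difference is unchanged by composing with $P_{X'}$. So it is zero, by Proposition~\ref{prop:fibre}\eqref{fib:a}. Consequently
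\[
 \|a_{n,m}\|_\psi=\|j'(a_n)-i_Y^\dag j''(a_m)i_X\|_\psi\to\|j'(t)-i_Y^\dag j''(t)i_X\|_\psi=0 .
\]
This holds for every coupling. Axiom \eqref{ax:rel} gives $a\in\cat C(X,Y)$ with $a_n\to a$. Hence $t=a$ and $T=F(a)$.
\end{proof}

\begin{theorem}\label{thm:energy}
Let $\cat C$ be a semisimple symmetric monoidal C*-category with simple unit.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The category $\cat C$ has a dimension function satisfying \eqref{ax:cube} if and only if it has a faithful fibre functor that preserves orthogonal sums and carries a Hamiltonian. Such a functor and Hamiltonian are determined up to isomorphism by the numbers $\Tr(e^{-H_X})$.
\item The category $\cat C$ has a dimension function satisfying \eqref{ax:cube}--\eqref{ax:cartan} if and only if it is equivalent to a full monoidal subcategory of $\cat{Pos}(\g,K)$ for some symmetry pair. The pair can be chosen with $K$ a compact subgroup of a Polish group $G$ that acts on the fibre functor and contains all $e^{itH}$, so that the morphisms of $\cat C$ are exactly the bounded operators commuting with $G$ and with the odd part of $\g$.
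\end{enumerate}
In particular, if the Hilbert spaces in \textup{(b)} are all even, then $\cat C$ is a full category of unitary representations of the Polish group $G$.
\end{theorem}
\begin{proof}
For (a), Proposition~\ref{prop:hamiltonian} gives one direction. For the other, put $d(X)=\Tr(e^{-H_X})$, so that $\tau(c_3)=\Tr(e^{-3H_X})>0$. The frame $\tau/d$ is the one induced by the density operators $e^{-H_X}/d(X)$, so Proposition~\ref{prop:unique} gives uniqueness. For (b), combine Lemma~\ref{lem:necessary2}, Proposition~\ref{prop:full} and Lemma~\ref{lem:integrate}.
\end{proof}

For a category with duals and the usual dimension, the Hamiltonian is zero and $G=K$ is compact, which is the situation of~\cite{DR}. In general, the dimension of an object is replaced by its partition function. The category and this one function determine the Hilbert spaces and the Hamiltonian, and with them the group and the supercharges.

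\end{document}
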